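\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\A{\mathsf A}
\def\sC{\mathsf C}
\def\sB{\mathsf B}
\def\sm{\mathsf m}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cX{\mathcal X}
\def\irr{{\rm irr}}
\def\ii{{\rm i}}
\def\dd{{\rm d}}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\wt{\widetilde}
\def\wh{\widehat}

\title[Fractional moments of the Anderson model]{Ornstein--Zernike asymptotics for fractional moments of the Anderson model at large disorder}
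\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Anderson model on $\Z^d$, $d\ge2$, at large disorder and at an energy inside the spectrum. The main result is an asymptotic formula for the fractional moments of the Green function:
$\EE|G(x,0)|^s\sim\Psi(x/|x|)\,|x|^{-(d-1)/2}e^{-\xi(x)}$ as $|x|\to\infty$.
For $s$ close to one the formula holds uniformly in all directions, and the decay rate $\xi$ is a strictly convex norm, analytic away from the origin. For every $s\in(0,1)$ it holds in cones around the coordinate axes. The same law governs the fractional eigenfunction correlator when the potential has a H\"older continuous density. The proof derives an exact renewal equation for a non-integer moment of a signed sum over paths.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model and main results}
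This paper concerns the \emph{Anderson model} \cite{And}, that is, the random Schr\"odinger operator
\[
H=V-\eps\A\quad\text{on }\ell^2(\Z^d),\qquad (\A\psi)(x)=\sum_{y\sim x}\psi(y),\qquad d\ge2 .
\]
The potentials $(V_x)_{x\in\Z^d}$ are i.i.d.\ with a bounded density $\rho$, and $1/\eps$ is the strength of the disorder. We fix an energy $E$ such that $\rho$ is bounded below by a positive constant near $E$, and let $G=(H-E-\ii0)^{-1}$ be the Green function. We write $|x|$ for the Euclidean norm and $\|x\|$ for the $\ell^1$ norm.

For small $\eps$, exponential decay of $G$ was proved by Fr\"ohlich and Spencer \cite{FS}. Aizenman and Molchanov \cite{AM} showed that the \emph{fractional moments}
\[
\tau(x):=\EE|G(x,0)|^s,\qquad 0<s<1,
\]
decay exponentially, and these moments have since become a standard measure of localization \cite{AW}. Upper bounds on $\tau$ by the two-point function of self-avoiding walk were obtained in \cite{Hun,Tau,Sch}. On regular trees, where $G$ factorizes along a unique path, there are upper and lower bounds that match up to constants \cite{AW13}.

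On $\Z^d$ with $d\ge2$ the actual asymptotic behavior of $\tau$ has, to our knowledge, not been determined for any $s$, direction or strength of disorder. The Green function is a sum over exponentially many paths with random signs. The upper bounds discard the interference between paths through the inequality $|\sum a_i|^s\le\sum|a_i|^s$, and an error of this kind at each step changes the exponential rate. Moreover, since $s$ is not an integer, $|G|^s$ cannot be multiplied out, while integer moments are infinite.

We treat a second quantity at the same time. Write $G(0,0)=(V_0-E-\Sigma)^{-1}$, where the self-energy $\Sigma$ does not depend on $V_0$, and set
\[
q(x):=\EE\left[\rho(E+\Sigma)\left|\frac{G(x,0)}{G(0,0)}\right|^s\right].
\]
This is the \emph{fractional eigenfunction correlator} at energy $E$; see Remark \ref{rem:q}. In all statements about $q$, and only there, we assume in addition that $\rho$ is H\"older continuous on $\R$.

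\begin{Thm}\label{thm:1}
There is $s_0=s_0(d,\rho,E)<1$ such that the following holds for every $s\in(s_0,1)$ and all $0<\eps<\eps_0(d,\rho,E,s)$. There are a norm $\xi$ on $\R^d$ and strictly positive real-analytic functions $\Psi,\Psi_q$ on the unit sphere such that, as $|x|\to\infty$ in $\Z^d$,
\begin{equation}\label{eq:OZ}
\tau(x)=\frac{\Psi(x/|x|)}{|x|^{(d-1)/2}}\,e^{-\xi(x)}\big(1+O(|x|^{-1})\big),\qquad
q(x)=\frac{\Psi_q(x/|x|)}{|x|^{(d-1)/2}}\,e^{-\xi(x)}\big(1+O(|x|^{-1})\big).
\end{equation}
The unit sphere of $\xi$ is a real-analytic hypersurface with strictly positive Gaussian curvature.
\end{Thm}

Near the coordinate axes no restriction on $s$ is needed.

\begin{Thm}\label{thm:2}
For every $s\in(0,1)$ there are $c_0,\eps_0>0$, depending on $d,\rho,E,s$, such that for $0<\eps<\eps_0$ both formulas in \eqref{eq:OZ} hold as $|x|\to\infty$ in the cone $\{\max_{i\ge2}|x_i|\le c_0x_1\}$. Here $\xi,\Psi,\Psi_q$ are strictly positive and real-analytic in these directions, and $\xi$ is homogeneous of degree one.
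\end{Thm}

Three constants appear throughout:
\begin{equation}\label{eq:const}
\mu:=\EE|V_0-E|^{-s},\qquad z:=\eps^s\mu,\qquad \beta:=\mu^{-1}\big(\EE|V_0-E|^{-s/2}\big)^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $\beta<1$.

\begin{Rem}\label{rem:beta}
We prove Theorem \ref{thm:1} whenever $\beta\le\beta_0$, for a constant $\beta_0>0$ that depends only on $d$. This covers all $s$ close to one. Indeed, $\EE|V_0-E|^{-s/2}\le1+4\|\rho\|_\infty$, while $\mu$ is at least of order $1/(1-s)$.
\end{Rem}

\begin{Rem}\label{rem:q}
For small $\eps$ the operator $H$ almost surely has an orthonormal basis of eigenfunctions $\psi_n$, with simple eigenvalues $E_n$. Spectral averaging over $V_0$ (see \cite{SW,Aiz} and \cite[Chapters 5 and 7]{AW}) gives, for every interval $I$,
\[
\EE\sum_{n:\,E_n\in I}|\psi_n(0)|^{2-s}|\psi_n(x)|^s=\int_Iq(x)\,\dd E .
\]
Thus the second formula in \eqref{eq:OZ} describes the averaged tail of a localized eigenfunction. This interpretation is not used in the proofs.
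\end{Rem}

\begin{Rem}
In Theorem \ref{thm:1}, $\xi$ is the support function of a convex body that lies between the two sets $\{k:2z\sum_i\cosh k_i\le1\pm C_d\beta\}$. It follows that
\[
\xi(x)=\sum_{i=1}^d|x_i|\log\frac{|x_i|}{z\|x\|}+O(\beta\|x\|).
\]
The leading term is obtained by giving each shortest lattice path the weight $z^{\|x\|}$. The amplitude $\Psi$ is identified in \eqref{eq:Psi}.
\end{Rem}

\subsection{Comments and a conjecture regarding the Ornstein--Zernike law}
In the physics literature, strong localization is studied through the forward scattering approximation. It keeps only shortest paths and turns $G$ into the partition function of a directed polymer with signed, heavy-tailed weights \cite{NSS,MK,PRS}. For $d=2$ this predicts Tracy--Widom fluctuations for the typical value of $\log|G|$, in agreement with simulations \cite{SOP}. Our theorems concern the full Green function. They show that its moments have the prefactor $|x|^{-(d-1)/2}$ of a single \emph{diffusive} path.

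This prefactor is the one that Ornstein and Zernike predicted for correlations in fluids. It has been proved, for example, for self-avoiding walk \cite{CC} and for the high-temperature Ising model \cite{BF,CIV}. Those proofs write the correlation function as a sum over paths or clusters and cut these into irreducible pieces. For $\tau$, cutting the paths is only the first step, because the absolute value is taken after the sum.

Our second step is to view the cut expansion as a product of independent random linear maps. We let these maps act on functions that are homogeneous of degree $s$, as is done for products of random matrices following Le Page \cite{LP}. Here the space is infinite-dimensional, and contraction comes from an elementary inequality, Lemma \ref{lem:scalar}. It bounds each interference term by a product of two \emph{different} weights, each raised to the power $s/2$. Interference that persists over $n$ steps therefore costs $(C_d\beta)^n$ relative to a single path. The outcome is an exact renewal equation for $\tau$.

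Our results require large disorder, and for $s\le s_0$ they leave out the directions far from the axes. They also leave out $s=1$, the exponent that enters bounds on dynamical localization. There we expect a different law, since in one dimension Gogolin's formula \cite{Gog} for the averaged eigenfunction profile has an extra factor $|x|^{-3/2}$.

\begin{Conj}
For $s=1$ and small $\eps$, there is a norm $\xi$ such that $q(x)$ is of order $|x|^{-(d+2)/2}e^{-\xi(x)}$.
\end{Conj}

\emph{Outline.} Section \ref{sec:prelim} collects the formulas for the Green function that we need. Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sec:one} and \ref{sec:two}, respectively.

\section{Preliminaries}\label{sec:prelim}
Constants $C,c>0$ may depend on $d,\rho,E,s$, and constants $C_d$ only on $d$. Their values may change between occurrences. We always take $\eps$ small, and $o(1)$ refers to $\eps\to0$. The norm of $L^2(\PP)$ is $\|\cdot\|_2$.

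\subsection{Explicit formulas for the Green function}
For $\Lambda\subset\Z^d$, let $G_\Lambda$ be the Green function of the restriction of $H$ to $\Lambda$, extended by zero. Then
\begin{align}
G_\Lambda(x,x)&=\frac1{V_x-E-\Sigma_\Lambda(x)},\qquad \Sigma_\Lambda(x)=\eps^2\sum_{x',x''\sim x}G_{\Lambda\setminus\{x\}}(x',x''),\label{eq:schur}\\
G_\Lambda(x,y)&=\sum_{\gamma:y\to x}\eps^{|\gamma|}\prod_{i=0}^{|\gamma|}G_{\Lambda\setminus\gamma[0,i)}(\gamma_i,\gamma_i).\label{eq:saw}
\end{align}
The sum runs over self-avoiding walks in $\Lambda$, $|\gamma|$ is the number of steps, and $\gamma[0,i)=\{\gamma_0,\dots,\gamma_{i-1}\}$. Formula \eqref{eq:saw} is Feenberg's expansion \cite{Fee}; see \cite{Hun,Tau,Sch}.

For $0<t<1$ we have $\sup_{w\in\C}\EE|V_0-w|^{-t}<\infty$. The $i$-th factor in \eqref{eq:saw} does not depend on $V_{\gamma_0},\dots,V_{\gamma_{i-1}}$. Integrating over $V_{\gamma_0},V_{\gamma_1},\dots$ in this order gives the known bound
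\begin{equation}\label{eq:AM}
\EE|G_\Lambda(x,y)|^t\le C(C\eps^t)^{\|x-y\|},
\end{equation}
uniformly in $\Lambda$. We use it for $t\in\{\frac14,\frac12,s,\frac{1+s}2\}$.

These statements are first obtained at complex energies, with bounds uniform in the imaginary part. By \eqref{eq:AM} and the resolvent identity, $G_\Lambda(x,y)$ is approximated in probability by finite-volume Green functions, again uniformly. Hence the limit at the real energy $E$ exists in probability, and \eqref{eq:schur}--\eqref{eq:AM} remain valid there.

If $x\in\Lambda'\subset\Lambda$ and the $\ell^1$ distance from $x$ to $\Lambda\setminus\Lambda'$ is at least $r\ge1$, then
\begin{equation}\label{eq:local}
\EE|\Sigma_\Lambda(x)-\Sigma_{\Lambda'}(x)|^{1/4}\le(C\eps^{1/2})^r .
\end{equation}
For $r=1$, bound each self-energy by \eqref{eq:AM}. For $r\ge2$, the resolvent identity shows that the difference equals
\[
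\eps^3\sum_{x',x''\sim x}\ \sum_{u'\in\Lambda\setminus\Lambda'}\ \sum_{u\sim u'}G_{\Lambda'\setminus\{x\}}(x',u)\,G_{\Lambda\setminus\{x\}}(u',x'').
\]
By Cauchy--Schwarz and \eqref{eq:AM}, the terms with a given $u'$ contribute at most $(C\eps^{1/2})^{\|x-u'\|}$ to the moment of order $1/4$. This proves \eqref{eq:local}. Taking $\Lambda'=\{x\}$, and using \eqref{eq:AM} for uniform integrability, we also get
\begin{equation}\label{eq:bare}
\sup_{\Lambda\ni x}\EE\big|G_\Lambda(x,x)-(V_x-E)^{-1}\big|^s=o(1).
\end{equation}

To treat $q$, define for $\Lambda\ni0$
\[
\wt G_\Lambda(x,0):=\left(\frac{\mu\,\rho(E+\Sigma_\Lambda(0))}{\rho(E)}\right)^{1/s}\frac{G_\Lambda(x,0)}{G_\Lambda(0,0)},\qquad
\wt\tau(x):=\EE|\wt G_{\Z^d}(x,0)|^s=\frac{\mu\,q(x)}{\rho(E)} .
\]
The function $\wt G_\Lambda$ has the expansion \eqref{eq:saw} with a modified factor at $i=0$. That factor is a bounded H\"older continuous function of $\Sigma_\Lambda(0)$. So \eqref{eq:AM} holds for $\wt G$, and so does \eqref{eq:bare} with $\mu^{1/s}$ in place of $(V_0-E)^{-1}$.

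\subsection{Explicit formulas for irreducible amplitudes}
The \emph{level} of a site is $\ell(x)=x_1+\dots+x_d$. Let $S_j=\{\ell=j\}$, and define $S_{\ge j}$ and $S_{<j}$ accordingly. Every nearest-neighbor step goes one level up or one level down. A \emph{slab} is a finite or infinite union of consecutive levels.

Let $\Lambda$ be a slab and let $x,y\in\Lambda$ with $\ell(y)\le\ell(x)$. Given $\sC\subset\{\ell(y),\dots,\ell(x)-1\}$, cut $\Lambda$ between levels $j$ and $j+1$ for each $j\in\sC$. Call the pieces $\Lambda_0,\dots,\Lambda_p$, from bottom to top, and set
\[
G^\sC_\Lambda(x,y):=\big[G_{\Lambda_p}\,\eps\A\,G_{\Lambda_{p-1}}\cdots\eps\A\,G_{\Lambda_0}\big](x,y),\qquad
G^\irr_\Lambda(x,y):=\sum_\sC(-1)^{|\sC|}G_\Lambda^\sC(x,y).
\]
The sums over intermediate sites converge absolutely almost surely, by independence and \eqref{eq:AM}. We attach to each site $x$ a second label $x^*$, and define
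\begin{equation}\label{eq:Xi}
\Xi_y^\Lambda(x^*):=G_\Lambda^\irr(x,y),\qquad
\Xi_y^\Lambda(x):=\eps\sum_{i=1}^dG^\irr_{\Lambda\cap S_{<\ell(x)}}(x-e_i,y),
\end{equation}
the second for $\ell(x)>\ell(y)$. For $y=0$, replacing the rightmost factor $G_{\Lambda_0}$ by $\wt G_{\Lambda_0}$ defines $\wt G_\Lambda^\irr$ and $\wt\Xi^\Lambda_0$.

\begin{Lem}\label{lem:dyson}
Let $\Lambda$ be a slab that is unbounded from above, let $y\in\Lambda$ and let $\ell(x)\ge\ell(y)$. Then
\begin{equation}\label{eq:dyson}
G_\Lambda(x,y)=\Xi^\Lambda_y(x^*)+\sum_{y':\,\ell(y)<\ell(y')\le\ell(x)}G_{S_{\ge\ell(y')}}(x,y')\,\Xi_y^\Lambda(y').
\end{equation}
The same holds for $\wt G_\Lambda(x,0)$, with $\wt\Xi_0^\Lambda$ in place of $\Xi_y^\Lambda$.
\end{Lem}

\begin{proof}
In the definition of $G^\irr_\Lambda$, the empty set contributes $G_\Lambda(x,y)$. The sets with largest element $j$ contribute $-\sum_{y'\in S_{j+1}}G_{S_{\ge j+1}}(x,y')\,\Xi^\Lambda_y(y')$.
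\end{proof}

\section{Proof for the case with \texorpdfstring{$s$}{s} close to one}\label{sec:one}
Let $\cD=[-1,\log(5/z)]^d$. If $k\in\cD$ and a walk from $y$ to $x$ has $P$ upward and $Q$ downward steps, then
\begin{equation}\label{eq:tilt}
\eps^{s(P+Q)}e^{k\cdot(x-y)}\le C^{P+Q}\eps^{sQ}.
\end{equation}
Besides $\tau$ and $\wt\tau$ we use the half-space moment $\tau_+(x):=\EE|G_{S_{\ge0}}(x,0)|^s$. For $k\in\C^d$ write
\[
\wh T(k):=\sum_xT(x)e^{k\cdot x},\qquad u(k):=(2z\cosh k_1,\dots,2z\cosh k_d).
\]
By \eqref{eq:AM}, the transforms of $\tau_+,\tau,\wt\tau$ converge when $\Re k\in(-1,1)^d$. Theorem \ref{thm:1} will follow by Fourier inversion from the next three lemmas, each of which rests on the preceding one.

\begin{Lem}\label{lem:irr}
Let $s\in(0,1)$. For every slab $\Lambda$, all $x,y\in\Lambda$ with $\ell(y)\le\ell(x)$, and all $k\in\cD$,
\[
e^{k\cdot(x-y)}\,\EE|G_\Lambda^\irr(x,y)|^s\le C(C\eps^c)^{\|x-y\|}.
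\]
The same bound holds for $\wt G_\Lambda^\irr(x,0)$.
\end{Lem}

\begin{Lem}\label{lem:renewal}
Let $\beta\le\beta_0(d)$ and let $\eps$ be small. For each $T\in\{\tau_+,\tau,\wt\tau\}$ there are real functions $a_T,b_T$ on $\Z^d$ such that $T=b_T+a_T*\tau_+$ and, for all $k\in\cD$,
\begin{equation}\label{eq:ab}
\sum_xe^{k\cdot x}\Big(\big|a_T(x)-z\mathbf 1_{\{e_1,\dots,e_d\}}(x)\big|+\big|\mu^{-1}b_T(x)-\mathbf 1_{\{0\}}(x)\big|\Big)\le C_d\beta .
\end{equation}
\end{Lem}

\begin{Lem}\label{lem:cont}
Under the same assumptions there are holomorphic functions $\Phi,B$ on $\{u\in\C^d:\max_i|u_i|<4\}$, real at real points, such that
\[
|\Phi(u)-1+u_1+\dots+u_d|+|B(u)-1|\le C_d\beta .
\]
For $\Re k\in(-1,1)^d$, the transforms of $\tau$ and $\wt\tau$ are $\mu/\Phi(u(k))$ and $\mu B(u(k))/\Phi(u(k))$, respectively.
\end{Lem}

After an auxiliary inequality in Section \ref{sec:aux}, these lemmas are proved in Sections \ref{sec:irr}--\ref{sec:cont}. The inversion is carried out in Section \ref{sec:inv}.

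\subsection{An auxiliary inequality for homogeneous functions}\label{sec:aux}
Put $\sigma=s/2$. A \emph{gauge} on a real vector space is a function $N\ge0$ with $N(a+b)\le N(a)+N(b)$ and $N(ta)=|t|^\sigma N(a)$. We call a real function $f$ \emph{homogeneous} if $f(ta)=|t|^sf(a)$ for all $t\in\R$. Let $[f]$ be the smallest constant such that
\[
|f(a+b)-f(a)-f(b)|\le[f]\,N(a)N(b)\quad\text{for all }a,b .
\]
Taking $b=-a$ gives the first of the following bounds, and the second follows from it:
\begin{equation}\label{eq:hom}
|f(a)|\le\tfrac12[f]N(a)^2,\qquad |f(a+b)-f(a)|\le[f]\,N(b)\big(N(a)+N(b)\big).
\end{equation}

\begin{Lem}\label{lem:scalar}
Let $f$ be homogeneous and let $\chi(t)=f(ta+b)-f(ta)$. Then for all $t,t'\in\R$,
\[
|\chi(t)-\chi(t')|\le7[f]\,|t-t'|^\sigma N(a)N(b).
\]
\end{Lem}

What matters is that the bound contains no term in $N(a)^2$.

\begin{proof}
By scaling and symmetry, assume that $[f]=1$, $t=1$ and $t'=1-v\in[-1,1]$. We have $|\chi(r)-f(b)|\le N(a)N(b)$ for $|r|\le1$, which settles the case $v\ge1/2$. So let $v<1/2$.

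If $N(a)\le N(b)$, then \eqref{eq:hom} gives
\[
|f(t'a+b)-f(a+b)|+|f(t'a)-f(a)|\le(3+2)\,v^\sigma N(a)N(b).
\]
If $N(a)>N(b)$, we use homogeneity to move the perturbation onto $b$:
\[
\chi(t')-\chi(1)=(t')^s\big(f(a+b/t')-f(a+b)\big)-\big(1-(t')^s\big)\chi(1).
\]
Here $b/t'=b+(v/t')b$ and $v/t'\le\min(1,2v)$. By \eqref{eq:hom}, the first term is at most $3\sqrt2\,v^\sigma N(a)N(b)$ in absolute value, and the second is at most $2vN(a)N(b)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:irr}}\label{sec:irr}
Assume that $\ell(y)=0$ and put $n=\ell(x)$. For a self-avoiding walk $\gamma$ from $y$ to $x$ in $\Lambda$, let $\sB(\gamma)$ be the set of $j\in\{0,\dots,n-1\}$ such that $\gamma$ passes between levels $j$ and $j+1$ exactly once. Inserting \eqref{eq:saw} into each factor of $G_\Lambda^\sC$ gives
\[
G_\Lambda^\irr(x,y)=\sum_\gamma\eps^{|\gamma|}I_\gamma,\qquad I_\gamma:=\sum_{\sC\subset\sB(\gamma)}(-1)^{|\sC|}\prod_{i=0}^{|\gamma|}g_i^\sC .
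\]
Here $g_i^\sC$ is the diagonal Green function at $\gamma_i$ for the following domain: the piece of $\Lambda$ that contains $\gamma_i$, with $\gamma[0,i)$ removed. We claim that
\begin{equation}\label{eq:Igamma}
\EE|I_\gamma|^s\le C^{|\gamma|+1}\eps^{c|\sB(\gamma)|}.
\end{equation}
The lemma follows from this. If $\gamma$ has $Q$ downward steps, then $|\gamma|=n+2Q$ and $|\sB(\gamma)|\ge n-Q$. We may take $c\le s/3$, so that $sQ+c|\sB(\gamma)|\ge c|\gamma|$. By \eqref{eq:tilt} and \eqref{eq:Igamma}, the walk $\gamma$ contributes at most $C(C\eps^c)^{|\gamma|}$, and we sum over $\gamma$.

To prove \eqref{eq:Igamma}, let $\bar\ell=\min(\max(\ell,0),n)$ and $\ell_i=\bar\ell(\gamma_i)$. For $0\le r\le n$, define $g_i^\sC(r)$ by further intersecting the domain of $g_i^\sC$ with $\{|\bar\ell-\ell_i|\le r\}$. Put $g_i^\sC(-1)=0$. Since $g_i^\sC(n)=g_i^\sC$,
\[
\prod_ig_i^\sC=\sum_{(r_i)}\prod_i\big(g_i^\sC(r_i)-g_i^\sC(r_i-1)\big),\qquad 0\le r_i\le n .
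\]

We resum most of the radii, in the manner of the lace expansion \cite{BS}. Given $(r_i)$, order the indices by decreasing $r_i$, breaking ties by increasing $i$. Go through them in this order, and select $i$ unless $|\ell_i-\ell_{i'}|\le2r_{i'}$ for some $i'$ that is already selected. Let $\cF$ record the selected indices and their radii. The intervals $[\ell_i-r_i,\ell_i+r_i]$, $i\in\cF$, are disjoint subsets of $[-n,2n]$. Hence there are at most $C^{|\gamma|+1}$ possible outcomes $\cF$.

Fix an outcome $\cF$. For $i\notin\cF$, let $i'$ be the first selected index with $|\ell_i-\ell_{i'}|\le2r_{i'}$. Radii that agree with $\cF$ on the selected indices produce $\cF$ exactly when each $i\notin\cF$ comes after its $i'$. This means $r_i\le\bar r_i:=r_{i'}-\mathbf 1_{\{i<i'\}}$. Each of these sums telescopes, so $\prod_ig_i^\sC=\sum_\cF\Pi_\cF^\sC$ with
\[
\Pi_\cF^\sC=\prod_{i\in\cF}\big(g_i^\sC(r_i)-g_i^\sC(r_i-1)\big)\prod_{i\notin\cF}g_i^\sC(\bar r_i).
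\]
This product depends on $\sC$ only through the cuts in $\bigcup_{i\in\cF}[\ell_i-3r_i,\ell_i+3r_i)$. Its alternating sum over $\sC\subset\sB(\gamma)$ therefore vanishes unless
\begin{equation}\label{eq:cover}
6\sum_{i\in\cF}r_i\ge|\sB(\gamma)|.
\end{equation}

It remains to bound a single $\Pi_\cF^\sC$. Let $M_i=|g_i^\sC(\bar r_i)|$ for $i\notin\cF$, and $M_i=|g_i^\sC(r_i)|+|g_i^\sC(r_i-1)|$ for $i\in\cF$. Then $|\Pi_\cF^\sC|=\prod_iM_i\prod_{i\in\cF}D_i$, where
\[
D_i=|g_i^\sC(r_i)-g_i^\sC(r_i-1)|/M_i\in[0,1].
\]
With $t=(1+s)/2$, successive integration along $\gamma$ gives $\EE\prod_iM_i^t\le C^{|\gamma|+1}$.

The variables $D_i$ depend on disjoint sets of levels, so they are independent. For $r_i\ge1$, \eqref{eq:schur} gives $D_i\le|g_i^\sC(r_i)|\,|\Sigma'-\Sigma''|$, where $\Sigma',\Sigma''$ are the two self-energies at $\gamma_i$. Their domains differ only at distance at least $r_i$ from $\gamma_i$. Integrating first over $V_{\gamma_i}$ and then using \eqref{eq:local}, we get
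\[
\EE D_i\le\EE D_i^{1/4}\le(C\eps^{1/2})^{r_i}.
\]
For $X\in[0,1]$ and $p>0$ we have $\EE X^p\le(\EE X)^{\min(p,1)}$. H\"older's inequality now yields
\[
\EE|\Pi_\cF^\sC|^s\le C^{|\gamma|+1}\Big(\prod_{i\in\cF}\EE D_i\Big)^c .
\]
Combining this with \eqref{eq:cover}, and summing over $\sC$ and $\cF$, proves \eqref{eq:Igamma}.

For $\wt G$ only the factor $i=0$ changes. Take for $M_0$ a large constant. If $0\in\cF$ and $r_0\ge1$, then $D_0\le\min(1,C|\Sigma'-\Sigma''|^c)$ by H\"older continuity, and \eqref{eq:local} gives $\EE D_0\le(C\eps^c)^{r_0}$. The rest is unchanged. \qed

\subsection{Proof of Lemma \ref{lem:renewal}}\label{sec:renewal}
Fix $k\in\cD$ and a number $R\ge1$ that does not depend on $\eps$. Smallness of $\beta$ is used only in Step 5.

\smallskip
\emph{Step 1: the spaces.} We use coordinates $\alpha$ of the two kinds $x$ and $x^*$. Their levels and weights are
\[
\ell(x^*):=\ell(x)+1,\qquad w(x):=e^{k\cdot x},\qquad w(x^*):=\mu^{-1}e^{k\cdot x}.
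\]
Consider families $\psi=(\psi(\alpha))_{\ell(\alpha)\ge j}$ of real random variables. We require that $\psi(x)$ be a function of the potential on $S_{\ge j}\cap S_{<\ell(x)}$, and that $\psi(x^*)$ be a function of the potential on $S_{\ge j}$. Let $\cX_j$ be the space of such families for which the gauge
\[
N(\psi):=\sum_\alpha R^{\ell(\alpha)-j}\big(w(\alpha)\sm_\alpha(\psi)\big)^{1/2},\qquad \sm_\alpha(\psi):=\EE|\psi(\alpha)|^s,
\]
is finite. For $y\in S_j$ the coordinate $\psi(y)$ is a real number. With $\delta_\alpha$ the unit vector at $\alpha$, we write
\[
\psi=\sum_{y\in S_j}\psi(y)\delta_y+\psi^>,\qquad\text{so that}\qquad N(\psi)=\sum_{y\in S_j}w(y)^{1/2}|\psi(y)|^\sigma+N(\psi^>).
\]

A function on $\cX_j$ is \emph{diagonal} if it has the form $f=\sum_{\ell(\alpha)=j}c_\alpha w(\alpha)\sm_\alpha$ with $|c_\alpha|\le1$. For real numbers, $\big||a+b|^s-|a|^s-|b|^s\big|\le2|ab|^\sigma$. By Cauchy--Schwarz, diagonal functions therefore satisfy $[f]\le2$.

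\smallskip
\emph{Step 2: the random maps.} Let $y\in S_j$, and let $\Lambda$ be $S_{\ge j}$ or $\Z^d$. Freeze the potential on the levels up to $j$. Then $\Xi_y^\Lambda$, defined in \eqref{eq:Xi}, has the measurability required in $\cX_{j+1}$. We regard it as a random vector, whose randomness is that of the frozen variables. Its leading part is
\[
\Xi_y^\circ:=\frac1{V_y-E}\Big(\delta_{y^*}+\eps\sum_{i=1}^d\delta_{y+e_i}\Big),
\]
in the sense that, uniformly in $k\in\cD$,
\begin{equation}\label{eq:lead}
\|N(\Xi_y^\Lambda-\Xi^\circ_y)\|_2=o(1)\,w(y)^{1/2}.
\end{equation}
To see this, use Minkowski's inequality and $\eps^se^{k_i}\le C$. The terms $G^\irr(y,y)$ in \eqref{eq:Xi} are handled by \eqref{eq:bare}. By Lemma \ref{lem:irr}, all other terms together contribute at most $Cw(y)^{1/2}\sum_{x\ne y}(CR\eps^{c})^{\|x-y\|}$. The same argument applies to $\wt\Xi_0^{\Z^d}$, with $\mu^{1/s}$ in place of $(V_0-E)^{-1}$.

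Put $W_y=\mu^{-1/2}|V_y-E|^{-\sigma}$. These variables are i.i.d., and
\begin{equation}\label{eq:W}
N(\Xi^\circ_y)=w(y)^{1/2}W_y\Big(1+\sum_{i=1}^d(ze^{k_i})^{1/2}\Big),\qquad \EE W_y^2=1,\qquad(\EE W_y)^2=\beta .
\end{equation}

Write $\Xi_y=\Xi_y^{S_{\ge j}}$. Define a random linear map $\cM_j:\cX_j\to\cX_{j+1}$ by
\[
(\cM_j\psi)(\alpha):=\psi(\alpha)+\sum_{y\in S_j}\psi(y)\,\Xi_y(\alpha),\qquad\ell(\alpha)\ge j+1,
\]
with the potential on $S_j$ frozen. For each $\psi$ this is defined almost surely, by Fubini's theorem. The maps $\cM_j$ are independent. Minkowski's inequality, \eqref{eq:lead} and \eqref{eq:W} give
\begin{equation}\label{eq:M}
\|N(\cM_j\psi^>)\|_2\le R^{-1}N(\psi^>),\qquad\|N(\cM_j\psi)\|_2\le C_dN(\psi).
\end{equation}

For homogeneous $f$ on $\cX_{j+1}$ and $g$ on $\cX_j$, define functions on $\cX_j$ by
\[
\cL_jf(\psi):=\EE f(\cM_j\psi),\qquad \cP_jg:=\sum_{y\in S_j}g(\delta_y)\,\sm_y,\qquad\cQ_jf:=(1-\cP_j)\cL_jf .
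\]
By \eqref{eq:hom}, $\cP_jg$ is $[g]/2$ times a diagonal function. Hence all three operators have norm at most $C_d$ with respect to $[\,\cdot\,]$. The operator $\cQ_j$ measures the interference between the different coordinates of $\psi$.

\smallskip
\emph{Step 3: the interference is small.}

\begin{Lem}\label{lem:contract}
Let $\cM=\cM_{j+n-1}\cdots\cM_j$. Suppose that for all $\psi\in\cX_j$ and all $y\ne y'$ in $S_j$,
\begin{gather*}
\|N(\cM\delta_y)\|_2\le\lambda_1w(y)^{1/2},\qquad\|N(\cM\psi^>)\|_2\le\lambda_2N(\psi^>),\\
\EE\big[N(\cM\delta_y)N(\cM\delta_{y'})\big]\le\lambda_3\big(w(y)w(y')\big)^{1/2}.
\end{gather*}
Then $(1-\cP_j)\cL_j\cdots\cL_{j+n-1}$ has norm at most $24\lambda$, where $\lambda=\lambda_3+\lambda_1\lambda_2+\lambda_2^2$.
\end{Lem}

\begin{proof}
The operator sends $f$ to
\[
g(\psi)=\EE\Big[f(\cM\psi)-\sum_{y\in S_j}f\big(\psi(y)\cM\delta_y\big)\Big].
\]
Fix $\psi,\psi'$ and put $M=N(\psi)+N(\psi')$. We pass from $\psi$ to $\psi+\psi'$ by first changing $\psi^>$, and then changing the coordinates $y\in S_j$ one at a time. Every intermediate vector $\bar\psi$ has $N(\bar\psi)\le M$.

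By \eqref{eq:hom} and Cauchy--Schwarz, the first change alters $g$ by at most $[f]\lambda_2(\lambda_1+2\lambda_2)MN(\psi')$. For the change at $y$, apply Lemma \ref{lem:scalar} with
\[
a=\cM\delta_y,\qquad b=\sum_{y'\ne y}\bar\psi(y')\cM\delta_{y'}+\cM\bar\psi^> .
\]
We have $\EE[N(a)N(b)]\le(\lambda_3+\lambda_1\lambda_2)w(y)^{1/2}M$. So this change alters $g$ by at most
\[
7[f](\lambda_3+\lambda_1\lambda_2)M\,w(y)^{1/2}|\psi'(y)|^\sigma .
\]
The function $g$ is continuous, because $[g]<\infty$. Summing over $y$ gives
\[
|g(\psi+\psi')-g(\psi)|\le8\lambda[f]\big(N(\psi)+N(\psi')\big)N(\psi').
\]
In particular $|g(\psi')|\le8\lambda[f]N(\psi')^2$. To bound $g(\psi+\psi')-g(\psi)-g(\psi')$ we may assume that $N(\psi')\le N(\psi)$. Adding the two estimates gives $[g]\le24\lambda[f]$.
\end{proof}

By \eqref{eq:lead}--\eqref{eq:M}, the lemma applies with $n=1$, $\lambda_1=C_d$, $\lambda_2=1/R$ and $\lambda_3=C_d\beta+o(1)$. Therefore
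\begin{equation}\label{eq:Q}
\|\cQ_j\|\le C_d(\beta+R^{-1})+o(1).
\end{equation}

\smallskip
\emph{Step 4: the renewal equation.} For $T=\tau_+,\tau,\wt\tau$, let $\Xi$ be the random element $\Xi_0$, $\Xi_0^{\Z^d}$, $\wt\Xi_0^{\Z^d}$ of $\cX_1$, respectively. In each case $\EE N(\Xi)^2\le C_d$. Fix $x$ with $n=\ell(x)\ge0$. For $1\le j\le n+1$ and $\psi\in\cX_j$, set
\[
F_j(\psi):=\EE\Big|\psi(x^*)+\sum_{y:\,j\le\ell(y)\le n}G_{S_{\ge\ell(y)}}(x,y)\,\psi(y)\Big|^s .
\]
The two factors in each summand are independent, so the summand has $s$-th moment $\tau_+(x-y)\sm_y(\psi)$. By \eqref{eq:AM} and \eqref{eq:tilt},
\begin{equation}\label{eq:level}
\sum_{y\in S_j}\tau_+(x-y)/w(y)<\infty .
\end{equation}
Hence the series converges absolutely almost surely. The same holds after substituting \eqref{eq:dyson} for the terms with $\ell(y)=j$. This substitution, together with Lemma \ref{lem:dyson} at $y=0$, gives
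\[
F_j=\cL_jF_{j+1}\quad(j\le n),\qquad F_{n+1}=\sm_{x^*},\qquad T(x)=\EE F_1(\Xi).
\]
Thus $F_j=\cP_jF_j+\cQ_jF_{j+1}$, where $\cP_jF_j=\sum_{y\in S_j}\tau_+(x-y)\sm_y$. By \eqref{eq:level}, this last series converges with respect to $[\,\cdot\,]$. Iterating from $j=1$ to $j=n$ yields $T(x)=b_T(x)+\sum_ya_T(y)\tau_+(x-y)$, with
\begin{equation}\label{eq:coeff}
a_T(y):=\EE\big(\cQ_1\cdots\cQ_{\ell(y)-1}\sm_y\big)(\Xi),\qquad b_T(x):=\EE\big(\cQ_1\cdots\cQ_{\ell(x)}\sm_{x^*}\big)(\Xi).
\end{equation}
We put $a_T(y)=0$ for $\ell(y)\le0$ and $b_T(x)=T(x)$ for $\ell(x)<0$. Then $T=b_T+a_T*\tau_+$ on all of $\Z^d$. The coefficients \eqref{eq:coeff} do not depend on $k$ or $R$, which enter only through the gauge.

\smallskip
\emph{Step 5: bounds on the coefficients.} The terms $b_T(x)$ with $\ell(x)<0$ contribute $o(1)$ to \eqref{eq:ab}, by \eqref{eq:AM} and \eqref{eq:tilt} with $Q\ge\|x\|/2$. The terms in \eqref{eq:coeff} that contain no operator $\cQ$ are the numbers $\EE|\Xi(\alpha)|^s$ with $\ell(\alpha)=1$. By \eqref{eq:lead} they also contribute $o(1)$. For the remaining terms we choose the signs $c_\alpha$ level by level and use \eqref{eq:hom}. The left-hand side of \eqref{eq:ab} is then at most
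\begin{equation}\label{eq:sum}
o(1)+C_d\sum_{j\ge1}\sup\big\{[\cQ_1\cdots\cQ_jf]:f\text{ diagonal on }\cX_{j+1}\big\}.
\end{equation}
Take $R=1/\beta$. If $\beta\le\beta_0(d)$ and $\eps$ is small, then $\|\cQ_j\|\le C_d\beta\le1/2$ by \eqref{eq:Q}. So \eqref{eq:sum} is at most $C_d\beta$. \qed

\subsection{Proof of Lemma \ref{lem:cont}}\label{sec:cont}
Write $a_+,b_+$ for the coefficients of $\tau_+$. For $\Re k\in(-1,1)^d$, the renewal equations give
\[
(1-\wh a_+)\,\wh T=B_T,\qquad B_T:=\wh b_T\,(1-\wh a_+)+\wh a_T\,\wh b_+ .
\]
By \eqref{eq:ab}, the functions $\wh a_+$ and $B_T$ are holomorphic when $\Re k$ is in the interior of $\cD$. There $|\wh a_+-z\sum_ie^{k_i}|\le C_d\beta$ and $|B_T/\mu-1|\le C_d\beta$. After decreasing $\beta_0$, the functions
\[
\mu(1-\wh a_+)/B_\tau\qquad\text{and}\qquad B_{\wt\tau}/B_\tau
\]
are holomorphic in the same tube. Since $|ze^{-k_i}|\le ez=o(1)$, they are within $C_d\beta$ of $1-\sum_iu_i(k)$ and of $1$, respectively.

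For $\Re k\in(-1,1)^d$, the first function is $\mu/\wh\tau$, and the second is the ratio of the transforms of $\wt\tau$ and $\tau$. By reflection symmetry of the model, both are even in each $k_i$ there. Their reflected copies therefore agree on overlaps, and extend them to $\{\max_i|\Re k_i|<\log(5/z)\}$ with the same bounds. A holomorphic function that is even and $2\pi\ii$-periodic in each variable is a holomorphic function of $u(k)$. The image of the tube contains $\{\max_i|u_i|<4\}$. This defines $\Phi$ and $B$. They are real on an open set of real points, hence at all real points. \qed

\subsection{Fourier inversion in all directions}\label{sec:inv}
Near a coordinate hyperplane some of the $u_i(k)$ are as small as $z$, and the curvature we need is equally small. Working in the variables $u$ makes the errors small in proportion.

\begin{Lem}\label{lem:cosh}
Let $\Theta$ be holomorphic near a closed polydisc $\{\max_i|u_i|\le h\}$ in at most $d$ variables, and real at real points. Suppose that $\partial_i\Theta\le-\vartheta<0$ at real points of the polydisc, and that $|\partial_i\partial_j\Theta|\le\vartheta/(2dh)$ on all of it. Then on the box of real $k$ with $\max_iu_i(k)\le h$, the Hessian of $\Theta\circ u$ is negative definite, and for real $\theta$,
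\[
\Re\Theta(u(k+\ii\theta))\ge\Theta(u(k))+\frac\vartheta2\sum_iu_i(k)(1-\cos\theta_i).
\]
\end{Lem}

\begin{proof}
Write $u_i=u_i(k)$. As a function of $k_i$ it satisfies $u_i''=u_i$ and $|u_i'|\le u_i$. So the Hessian form at a vector $v$ is at most
\[
-\vartheta\sum_iu_iv_i^2+\frac\vartheta{2dh}\Big(\sum_iu_i|v_i|\Big)^2\le-\frac\vartheta2\sum_iu_iv_i^2 .
\]
Next, $\Delta_i=u_i(k+\ii\theta)-u_i$ satisfies $\Re\Delta_i=-u_i(1-\cos\theta_i)$ and $|\Delta_i|^2\le2u_i^2(1-\cos\theta_i)$. Also $|u_i+\Delta_i|\le u_i$. The second claim now follows from Taylor's formula, whose remainder is at most $\frac\vartheta{4h}\sum_i|\Delta_i|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Remark \ref{rem:beta} we may assume that $\beta\le\beta_0(d)$. If $\beta_0$ is small, Lemma \ref{lem:cont} and Cauchy's estimates show that $\Phi$ satisfies Lemma \ref{lem:cosh} with $h=2$ and $\vartheta=1/2$. Put $\phi=\Phi\circ u$. This function is positive at $0$ and negative on the boundary of the box. Hence the part $\cK$ of the box where $\phi\ge0$ is a symmetric convex body. Its boundary is real-analytic and has strictly positive Gaussian curvature. Define $\xi(x)=\max_{k\in\cK}k\cdot x$. The unit ball of $\xi$ is the polar body of $\cK$, and so it has the same two properties.

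What remains is the classical saddle point computation for lattice Green functions \cite{NS,PW}. From here on constants may depend on $\eps$. By symmetry assume that $x_1=\max_i|x_i|$, and write $x=(x_1,x')$, $k=(k_1,k')$. Let $k_*\in\partial\cK$ be the point with outer normal $x/|x|$. Then $\partial_1\phi(k_*)<0$. Near $k_*$ the complex zero set of $\phi$ is a graph $k_1=\kappa(k')$. We have $\nabla\kappa(k_*')=-x'/x_1$, and the Hessian of $\kappa$ at $k_*'$ is negative definite.

By Lemma \ref{lem:cosh}, $\phi$ has no zero with real part in the interior of $\cK$. For $k$ in this interior, Cauchy's theorem gives
\[
\tau(x)=\mu\int_{[-\pi,\pi]^d}\frac{e^{-(k+\ii\theta)\cdot x}}{\phi(k+\ii\theta)}\,\frac{\dd\theta}{(2\pi)^d}.
\]
By the same lemma, $\phi(k_*+\ii\theta)$ vanishes for $\theta\in[-\pi,\pi]^d$ only at $\theta=0$. Take $k'=k_*'$, and move $k_1$ from just below $k_{*,1}$ to above it. For $\theta'$ in a small neighborhood $\mathcal U$ of $0$, we move it across the simple pole $\kappa(k_*'+\ii\theta')$ and no other. For $\theta'\notin\mathcal U$, compactness lets us move it a fixed distance beyond $k_{*,1}$ without meeting a pole. With $\kappa$ and $\partial_1\phi$ evaluated at the pole, we obtain
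\begin{equation}\label{eq:residue}
\tau(x)=\mu\int_{\mathcal U}\frac{e^{-\kappa x_1-(k_*'+\ii\theta')\cdot x'}}{-\partial_1\phi}\,\frac{\dd\theta'}{(2\pi)^{d-1}}+O\big(e^{-\xi(x)-c|x|}\big).
\end{equation}
The exponent equals $-\xi(x)+\frac{x_1}2\,\theta'\cdot\nabla^2\kappa(k_*')\theta'+O(x_1|\theta'|^3)$. Laplace's method gives the first formula in \eqref{eq:OZ}, with
\begin{equation}\label{eq:Psi}
\Psi(x/|x|)=\frac{\mu}{|\nabla\phi(k_*)|\sqrt{(2\pi)^{d-1}\,\mathfrak K(k_*)}},
\end{equation}
where $\mathfrak K$ is the Gaussian curvature of $\partial\cK$. The point $k_*$ depends analytically on $x/|x|$, and the estimates are uniform by compactness. For $\wt\tau$ the integrand has the additional factor $B\circ u$. This gives the second formula, with $\Psi_q=\mu^{-1}\rho(E)B(u(k_*))\Psi>0$.
\end{proof}

\section{Proof for the case with general \texorpdfstring{$s$}{s}}\label{sec:two}
Now $\beta$ is only known to be less than one, and two new arguments are needed. We obtain contraction by taking many steps at once. We then prove separately that interference does not cancel the contribution of transversal steps.

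Fix $p\in(1,2]$ with $p\beta<1$. For $h\in(0,1)$, let
\[
\cD_h=[-1,\log(p/z)]\times[-1,\log(h/z)]^{d-1}\subset\cD,\qquad R=1/h .
\]
We call a quantity \emph{negligible} if it tends to zero, uniformly in $k\in\cD_h$, when first $\eps\to0$ and then $h\to0$.

\begin{Lem}\label{lem:axis}
For every $s\in(0,1)$, the left-hand side of \eqref{eq:ab} is negligible.
\end{Lem}

\begin{proof}
We show that \eqref{eq:sum} is negligible. Let
\[
\cM_j^\circ\psi:=\sum_{y\in S_j}\frac{\psi(y)}{V_y-E}\big(\delta_{y^*}+\eps\delta_{y+e_1}\big).
\]
By \eqref{eq:lead}--\eqref{eq:M}, $\|N(\cM_j\psi-\cM_j^\circ\psi)\|_2$ is at most a negligible multiple of $N(\psi)$. By independence and telescoping, the same holds for products of a fixed number of these maps.

First, $[\cQ_jf]$ is negligible, uniformly over diagonal $f$ on $\cX_{j+1}$. Indeed, apply Lemma \ref{lem:scalar} to each summand of $f$, with the gauge $N_\alpha=(w(\alpha)\sm_\alpha)^{1/2}$. Summing over $\alpha$ gives the conclusion of that lemma with $[f]N(a)N(b)$ replaced by $2\langle a,b\rangle$, where
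\[
\langle a,b\rangle:=\sum_{\ell(\alpha)=j+1}N_\alpha(a)N_\alpha(b)\le N(a)N(b).
\]
This form is subadditive in each argument. So the proof of Lemma \ref{lem:contract} gives $[\cQ_jf]\le48\lambda$, where $\lambda_3$ now only has to bound $\EE\langle\cM_j\delta_y,\cM_j\delta_{y'}\rangle/(w(y)w(y'))^{1/2}$. For $y\ne y'$ the vectors $\cM_j^\circ\delta_y$ and $\cM_j^\circ\delta_{y'}$ have disjoint supports. Hence $\lambda_3$ is negligible, and so is $\lambda_2=h$.

In particular, $\cQ_j\cP_{j+1}$ has negligible norm. So $\cQ_j\cQ_{j+1}$ and $\cQ_j\cL_{j+1}$ differ by an operator of negligible norm. Applying this repeatedly, starting from the right, we find that for fixed $n$
\[
\big\|\cQ_j\cdots\cQ_{j+n-1}-(1-\cP_j)\cL_j\cdots\cL_{j+n-1}\big\|\quad\text{is negligible.}
\]
Next,
\[
N(\cM^\circ_{j+n-1}\cdots\cM^\circ_j\delta_y)\le2p^{n/2}w(y)^{1/2}\prod_{i=0}^{n-1}W_{y+ie_1}.
\]
For distinct $y\in S_j$ these products involve disjoint sets of sites. Thus Lemma \ref{lem:contract} applies with $\lambda_1\le C_d^n$, $\lambda_2\le C_d^nh$, and $\lambda_3$ equal to $4(p\beta)^n$ plus a negligible term. Fix $n$ with $96(p\beta)^n\le1/4$. For small $h$ and $\eps$ we get $\|\cQ_j\cdots\cQ_{j+n-1}\|\le1/2$, and hence $\sum_j\|\cQ_1\cdots\cQ_{j-1}\|\le C$. Together with the bound on $[\cQ_jf]$, this shows that \eqref{eq:sum} is negligible.
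\end{proof}

Put $p_1=(1+p)/2$ and $\eta=(p_1-1)/4$. Fix $h$ small enough, and repeat the proof of Lemma \ref{lem:cont} with $\cD_h$ in place of $\cD$. For all small $\eps$ this gives $\Phi$ and $B$ as before, now satisfying
\begin{equation}\label{eq:axis}
|\Phi(u)-1+u_1|+|B(u)-1|\le\eta\quad\text{on }\big\{|u_1|<p_1,\ \max_{i\ge2}|u_i|<h/2\big\}.
\end{equation}
By Rouch\'e's theorem, for each $u'=(u_2,\dots,u_d)$ the function $\Phi(\cdot,u')$ has exactly one zero $U(u')$, and this zero is simple. The function $U$ is holomorphic, real at real points, and satisfies $|U-1|\le\eta$.

\begin{Lem}\label{lem:kink}
As $\eps\to0$, $U$ converges locally uniformly to a function $U_0$ with $U_0(0)=1$ and $\partial_iU_0(0)<0$ for $i=2,\dots,d$.
\end{Lem}

\begin{proof}
Let $x$ have nonnegative coordinates. By \eqref{eq:saw}--\eqref{eq:bare} and uniform integrability,
\[
\frac{\tau(x)}{\mu z^{\|x\|}}\longrightarrow\tau_0(x):=\mu^{-\|x\|-1}\,\EE\Big|\sum_\gamma\prod_{y\in\gamma}\frac1{V_y-E}\Big|^s,
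\]
where $\gamma$ runs over the shortest paths from $0$ to $x$. Fix small $v_1,\dots,v_d>0$ and take $e^{k_i}=v_i/z$, so that $u(k)\to v$. By \eqref{eq:AM}, the series $\wh\tau(k)$ still converges and equals $\mu/\Phi(u(k))$. By dominated convergence, $\wh\tau(k)/\mu\to\sum_x\tau_0(x)v^x$. Montel's theorem and \eqref{eq:axis} then show that $\Phi$ converges locally uniformly to a function $\Phi_0$, with
\[
1/\Phi_0(v)=\sum_x\tau_0(x)v^x\quad\text{near }0 .
\]
Consequently $U$ converges to the zero $U_0$ of $\Phi_0$.

Since $\tau_0(ne_1)=1$, we have $\Phi_0(v_1,0)=1-v_1$ and $U_0(0)=1$. Since $\tau_0(ne_1+e_2)\le n+1$, we may differentiate in $v_2$ and continue the resulting identity to $|v_1|<1$. This gives
\[
-\partial_2U_0(0)=-\partial_2\Phi_0(1,0)=\lim_{v_1\uparrow1}\,(1-v_1)^2\sum_{n\ge0}\tau_0(ne_1+e_2)\,v_1^n .
\]
By symmetry, it suffices to prove that $\tau_0(ne_1+e_2)\ge c(n+1)$.

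There are $n+1$ shortest paths to $ne_1+e_2$, indexed by the position $j$ of the step $e_2$. Let $t_j$ be the product of $|V_y-E|^{-1}$ along the $j$-th path, and let $\PP_j$ be the probability measure with density $t_j^s/\mu^{n+2}$. The events $\{\sum_{i\ne j}t_i\le t_j/2\}$ are disjoint, so
\[
\tau_0(ne_1+e_2)\ge2^{-s}\sum_{j=0}^n\PP_j\Big(\sum_{i\ne j}t_i/t_j\le\tfrac12\Big).
\]
Under $\PP_j$, the ratios $t_{i+1}/t_i$ for $i\ge j$ and $t_{i-1}/t_i$ for $i\le j$ are independent. Each has the law of $Y=|V'-E|/|V''-E|$, where $V'$ and $V''$ are independent with densities $\mu^{-1}|v-E|^{-s}\rho(v)$ and $\rho(v)$. Since $\EE Y^\sigma=\beta<1$, the series $Z=Y_1+Y_1Y_2+\cdots$ formed from independent copies is finite almost surely. Also, $Y_1$ is independent of $Z/Y_1$, and takes arbitrarily small values with positive probability. Hence $\PP(Z\le1/4)>0$. Each probability in the last display is at least $\PP(Z\le1/4)^2$, which proves the claim.
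\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Modulo $2\pi\ii$, the only zero of $\phi=\Phi\circ u$ in $k_1$ with $\Re k_1\ge0$ is
\[
\kappa(k')=\log(1/z)+\Theta(u'(k')),\qquad\Theta:=\log\frac{U+\sqrt{U^2-4z^2}}2 .
\]
By Lemma \ref{lem:kink}, $\Theta\to\log U_0$ locally uniformly. Hence there are $\vartheta,h_1>0$, independent of small $\eps$, such that $\Theta$ satisfies Lemma \ref{lem:cosh} with radius $h_1$. On the real box $\{\max_{i\ge2}u_i(k)\le h_1\}$, the Hessian of $\kappa$ is therefore negative definite. Moreover, $\Re\kappa(k'+\ii\theta')>\kappa(k')$ for all nonzero $\theta'\in[-\pi,\pi]^{d-1}$.

On a face $u_i=h_1$ of this box, the outward derivative of $\kappa$ is at most $-\vartheta h_1/2$. Put $c_0=\vartheta h_1/4$. For nonzero $x$ in the cone of the theorem, $\kappa(k')x_1+k'\cdot x'$ then attains its maximum over the box at a unique interior point $k_*'$. This point depends analytically on $x/|x|$. Let $\xi(x)$ be the maximum, so that $\xi(x)\ge\kappa(0)x_1>0$.

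In the Fourier inversion formula, first move $\Re k'$ from $0$ to $k_*'$, keeping $\Re k_1=0$. No pole is met, because $|u_1|\le2z$. Then move $\Re k_1$ to $\log((1+2\eta)/z)$. For each $\theta'$ exactly one pole is crossed, namely $\kappa(k_*'+\ii\theta')$. Since $ze^{\kappa(k_*')}\le1+\eta$, we arrive at \eqref{eq:residue} with $\mathcal U=[-\pi,\pi]^{d-1}$. The modulus of the exponential factor has its only maximum at $\theta'=0$. Laplace's method gives \eqref{eq:OZ}, with $\Psi$ as in \eqref{eq:Psi} and $\mathfrak K$ the Gaussian curvature of the graph of $\kappa$. Finally, $\Psi_q>0$ because $|B-1|\le\eta<1$.
\end{proof}

\end{document}
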